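\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathfrak D}

\title{\bf Simple multigerms of corank one from $\C^n$ to $\C^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\A$-simple multigerms of corank at most 1 from $\C^n$ to $\C^{n+1}$ for every $n\geq 3$, giving normal forms and codimensions. Those which have a 1-parameter stable unfolding come from one short table that does not depend on $n$. The remaining ones exist only for $n=3$ and $n=4$. As consequences we determine the possible multiplicities of a simple multigerm and all the simple augmentations.
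\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 58K40 (primary), 32S05 (secondary). Keywords: simple germs, multigerms, stable unfoldings, liftable vector fields, augmentations.}}

\section{Introduction}

The simple singularities of maps from $\C^n$ to $\C^{n+1}$ have so far been classified one dimension at a time. The monogerms were found by Bruce and Gaffney for $n=1$ (\cite{BG}), by Mond for $n=2$ (\cite{Mond}) and, in corank 1, by Houston and Kirk for $n=3$ (\cite{HK}). Multigerms of curves are treated in \cite{KS} and \cite{Zh}. The simple multigerms with $n=2$ are listed by Hobbs and Kirk in \cite{HoK} and by Wik Atique in \cite{WA}. In arbitrary dimension, corank 1 multigerms have been classified in $\A_e$-codimension 1 (\cite{CMW}) and 2 (\cite{ORW1}). To our knowledge no list of simple monogerms is available for any $n\geq4$, and no list of simple multigerms for any $n\geq3$.

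Let $f:(\C^n,S)\to(\C^{p},0)$ be an $\A$-finite multigerm, with $S=\{x_1,\dots,x_r\}$, and let $f_\lambda$ be a small representative of a versal unfolding. We say that $f$ is \emph{simple} if the multigerms of the $f_\lambda$ at the sets $\{y_1,\dots,y_r\}$, where $y_i$ is near $x_i$ and the $y_i$ have a common image, fall into finitely many $\A$-classes. Following \cite{Zh}, we say that $f$ is \emph{fully simple} if this holds for all finite sets with a common image. The definitions in \cite{ORW2} and \cite{BO} lie between these two.

Several partial results hold in all dimensions. Nishimura bounds the multiplicity of a simple multigerm in \cite{Ni}. Rieger, Ruas and Wik Atique find prenormal forms for simple monogerms in \cite{RRW}. In \cite{ORW2}, Oset Sinha, Ruas and Wik Atique ask which corank 1 multigerms with $n\geq p-1$ are simple, and study those built by augmentation and concatenation. They leave open the unions of two stable multigerms with analytic strata of intermediate dimension, and the unions of an unstable germ with a stable one more degenerate than a fold or an immersion. Breva Ribes and Oset Sinha decide in \cite{BO} the simplicity of augmentations of codimension 1 germs and of augmentations by Morse functions.

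In this paper we solve the problem for $p=n+1$. We prove that \emph{an unstable multigerm of corank at most 1 with $n\geq3$ is simple if and only if it is given by Table 1 or Table 2, and that it is then fully simple} (Theorem \ref{main}). An entry of Table 1 involves at most two branches. One may add to it any number of branches in general position, of any multiplicities, and any number of squares. Table 2 occurs only for $n=3$ and $n=4$. We do not treat higher corank or real forms.

We follow Damon (\cite{Da2}) in regarding a multigerm as a section of a stable one. This was used for classification by Bruce and West (\cite{BW}), Wik Atique (\cite{WA}) and Houston and Wik Atique (\cite{HW}). Generators for the vector fields we need were first found by Houston and Littlestone (\cite{HL}). Some of our normal forms reduce to functions on a discriminant, which go back to Arnold (\cite{Ar2}) and Goryunov (\cite{Go}). The new ingredients are a reduction to at most two branches, uniform in their multiplicities, and the determination of all the multigerms near each normal form.

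Section 2 contains the notation and the general tools. Section 3 treats the multigerms with a 1-parameter stable unfolding, and Section 4 the others. In the last section we state the classification, deduce some consequences and write out the list from $\C^3$ to $\C^4$.

\section{Notation}

All germs are holomorphic and all branches have corank at most 1. We write $\OO$ for the local ring of the space under consideration and $\m$ for its maximal ideal. For $\theta(f)$, $T\A f$, $N\A_ef$ and the standard theory we refer to \cite{MN}.

\subsection{Stable multigerms}

For $m\geq1$ let $W_m\cong\C^{2m-1}$ be the space of pairs of polynomials
$$P=y^m+a_2y^{m-2}+\dots+a_m,\qquad Q=b_1y^{m-1}+\dots+b_m .$$
We put $a_j=b_j=0$ for $j>m$. The projection $\Phi_m$ from $\{(P,Q,y):P(y)=Q(y)=0\}$ to $W_m$ is the minimal stable germ of multiplicity $m$. For $m=1$ it is the inclusion of the point $b_1=0$ in a line. Put
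$$W=W_{m_1}\times\dots\times W_{m_r}\times\C^q,\qquad N=\sum(2m_i-1).$$
The coordinates $z_1,\dots,z_q$ of the last factor are the \emph{free variables}. Let $\Phi$ be the multigerm with target $W$ whose $i$th branch is $\Phi_{m_i}\times\mathrm{id}$, and let $V$ be its image. Every stable multigerm in our dimensions is equivalent to some $\Phi$ (\cite{Ma}, \cite{MN}). In particular this applies to the multigerm of $\Phi$ over any point of $W$; we allow $r=0$ for points outside $V$.

For polynomials $\chi,\sigma,\rho$ in $y$ consider
\begin{equation}\label{field}
(\dot P,\dot Q)=(\chi P'+\sigma Q,\ \chi Q'+\rho Q)\mod P .
\end{equation}
There is a unique way of adding to $\chi$ a term independent of $y$ so that $\deg\dot P\leq m-2$. Then \eqref{field} is a vector field on $W_m$. Let
$$\xi_j\ \ (0\leq j\leq m-2),\qquad \eta_j\ \ (0\leq j\leq m-1),\qquad \zeta_j\ \ (0\leq j\leq m-2)$$
be the fields obtained from $(\chi,\sigma,\rho)=(-y^{j+1},0,(m-1)y^j)$, $(0,0,y^j)$ and $(0,y^j,0)$ respectively.

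\begin{lem}[cf.\ \cite{HL}]
The module $\D$ of vector fields liftable over $\Phi$ is generated by the $\xi_j,\eta_j,\zeta_j$ of all the factors and by the $\partial_{z_i}$.
\end{lem}
\begin{proof}
A field lifts over a branch if and only if its component $(\dot P,\dot Q)$ on the corresponding factor is a multiple of $(P',Q')$ in the ring $\OO[y]/(P,Q)$ of the source. This means that it has the form \eqref{field} with $\chi,\sigma,\rho\in\OO[y]$ of degree less than $m$. The triple $(Q,-P',-Q')$ gives the zero field, so $\sigma=y^{m-1}$ is redundant.
\end{proof}

By coherence these fields also generate at nearby points. Let $\D_0\subset\D$ be the fields vanishing at $0$. The following facts are immediate from \eqref{field}.
\begin{itemize}
\item Modulo $\m^2$,
\begin{equation}\label{linear}
\begin{gathered}
\xi_ja_i\equiv(i+j)a_{i+j},\qquad \xi_jb_i\equiv(i+j-1)b_{i+j},\\
\eta_jb_i\equiv b_{i+j},\qquad \zeta_ja_i\equiv b_{i+j}.
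\end{gathered}
\end{equation}
\item $\xi_ja_i$ depends only on $a$. The functions $\xi_jb_i$, $\eta_jb_i$, $\zeta_ja_i$ are linear in $b$, and $\zeta_jb_i$ is quadratic in $b$. Moreover $\eta_ja_i=\zeta_jb_1=0$.
\item If $a_i$ has weight $i\alpha$ and $b_i$ has weight $i\alpha+\beta$, then $\xi_j$ and $\eta_j$ have weight $j\alpha$, and $\zeta_j$ has weight $j\alpha+\beta$.
\end{itemize}
The fields $\xi_0,\eta_0$ generate a torus action. By \emph{weights} we always mean positive weights of the above form on each factor, together with positive weights for the $z_i$. For $m=2$, in the coordinates $(a_2,b_1,b_2)$,
\begin{gather*}
\xi_0=(2a_2,0,b_2),\qquad \eta_0=(0,b_1,b_2),\\
\eta_1=(0,b_2,-a_2b_1),\qquad \zeta_0=(b_2,0,-\tfrac12b_1^2).
\end{gather*}
For $m=3$, in the coordinates $(a_2,a_3,b_1,b_2,b_3)$,
\begin{align*}
\xi_0&=(2a_2,3a_3,0,b_2,2b_3),\qquad \eta_0=(0,0,b_1,b_2,b_3),\\
\xi_1&=(3a_3,\,-\tfrac23a_2^2,\,b_2,\,2b_3-\tfrac43a_2b_1,\,-\tfrac23a_2b_2),\\
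\eta_1&=(0,\,0,\,b_2,\,b_3-a_2b_1,\,-a_3b_1),\\
\eta_2&=(0,\,0,\,b_3-a_2b_1,\,-a_3b_1-a_2b_2,\,-a_3b_2),\\
\zeta_0&=(b_2,\,b_3-\tfrac13a_2b_1,\,0,\,-\tfrac23b_1^2,\,-\tfrac13b_1b_2),\\
\zeta_1&=(b_3-a_2b_1,\,-a_3b_1-\tfrac13a_2b_2,\,0,\,-\tfrac23b_1b_2,\,-\tfrac13b_2^2).
\end{align*}

\subsection{Sections of stable multigerms}

For $h:(W,0)\to(\C^c,0)$ let $\langle h\rangle$ be the ideal generated by its components, and put
$$J(h)=\D h+\langle h\rangle\OO^c,\qquad J_0(h)=\D_0h+\langle h\rangle\OO^c,\qquad T(h)=\OO^c/J(h).$$
Let $\tau(h)=\dim T(h)$. We write $h\sim h'$ if an automorphism of $(W,V)$ takes $\langle h\rangle$ to $\langle h'\rangle$. If $\tau(h)<\infty$, then $h$ is finitely determined for this relation (\cite{Da1}).

We call $h$ \emph{admissible} if $h\circ\Phi$ is a submersion on each branch. Then $H=h^{-1}(0)$ is smooth and we obtain a multigerm
$$f_h=\Phi|:\Phi^{-1}(H)\longrightarrow H,\qquad \dim H=n+1=N+q-c.$$
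Since $\Phi$ is the normalisation of $V$, the relation $h\sim h'$ implies that $f_h$ and $f_{h'}$ are $\A$-equivalent. Every $\A$-finite multigerm has a stable unfolding, and so is equivalent to some $f_h$, with $h$ given by the parameters. Part i) of the next lemma is due to Damon (\cite{Da2}).

\begin{lem}\label{damon}
Let $h$ be admissible.

i) $N\A_ef_h\cong T(h)$, and this isomorphism matches a first order deformation $\dot h$ with the induced deformation $\dot f$ of $f_h$.

ii) If $\dot h(0)=0$ and $\dot f\in T\A f_h$, then $\dot h\in J_0(h)$.
\end{lem}
\begin{proof}
By stability $\theta(\Phi)/t\Phi(\theta)=\theta_W/\D$. Restricting to $H$ and using transversality,
$$\theta(f_h)/tf_h(\theta)=\theta_W/(\D+\langle h\rangle\theta_W).$$
Up to sign, $\dot f$ is the class of a field $\nu$ with $\nu h=\dot h$. Dividing by the fields tangent to $H$ and applying $dh$ gives i). In ii) we can take $\nu(0)=0$. By hypothesis $\nu$ is the sum of an element of $\D$, an element of $\langle h\rangle\theta_W$ and a field tangent to $H$ which vanishes at $0$. So the first summand is in $\D_0$.
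\end{proof}

Thus a family $h_\lambda$ whose initial velocities span $T(h)$ gives a versal unfolding. Its unstable multigerms lie over the support of the sheaf $T(h_\lambda)$.

If a free variable occurs in the linear part of $h$ we can solve for it, which lowers $c$ and $q$ by one. \emph{We always assume that this has been done.} Then $J(h)\subset\m\OO^c$, so $c$ is the minimal number of generators of $N\A_ef_h$, and also the minimal number of parameters of a stable unfolding.

Small deformations of a simple multigerm are simple. We combine this with the following test.

\begin{lem}\label{test}
Let $h$ be admissible and let $L\subset\m\OO^c$ be a finite dimensional vector space. If $L\not\subset J_0(h')$ for all $h'$ in a dense subset of $h+L$, then $f_h$ is not simple.
\end{lem}
\begin{proof}
Suppose that $f_h$ is simple. For $h'\in h+L$ near $h$, the $f_{h'}$ lie in finitely many finitely determined orbits. These are constructible in a jet space, so one of them contains $f_{h'}$ for all $h'$ in a non-empty open set. For such $h'$, Lemma \ref{damon} gives $L\subset J_0(h')$.
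\end{proof}

The last tool is a weighted version of the complete transversal method (\cite{BKP}). Suppose that the components of $h_0$ are weighted homogeneous. Grade $\OO^c$ so that $h_0$ has degree $0$, and let $T_+$ be the sum of the pieces of $T(h_0)$ of positive degree.

\begin{lem}\label{normal}
Let $h=h_0+(\text{terms of positive degree})$, with $\tau(h)<\infty$.

i) If the homogeneous elements $\mu_1,\mu_2,\dots$ span $T_+$, then $h\sim h_0+\sum\lambda_i\mu_i$ for some finite sum with $\lambda_i\in\C$.

ii) If $\mu$ is homogeneous of non-zero degree and $\psi$ is a unit, then $h_0+\psi\mu\sim h_0+\mu$.

iii) Suppose that $T_+$ has a finite or infinite basis $\mu,u\mu,u^2\mu,\dots$, where $u$ is a coordinate. Then $h$ is equivalent to $h_0$ or to $h_0+u^i\mu$ for one of these elements. If moreover $c=1$ and the generators of $\D$ have non-negative weight, then $T(h_0+u^i\mu)$ is the quotient of $T(h_0)$ by the $u^j\mu$ with $j\geq i$.
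\end{lem}
\begin{proof}
i) An element of $J(h_0)$ of positive degree has the form $\delta h_0+Mh_0$, where $\delta\in\D_0$ and the matrix $M$ have the same positive degree. The flow of $\delta$ and the matrix $1-M$ remove it from $h$, changing only terms of higher degree. By finite determinacy finitely many steps suffice.

ii) Let $\varphi_s$ be the flow of the Euler field. For any function $s$, the map $w\mapsto\varphi_{s(w)}(w)$ is an automorphism of $(W,V)$. After dividing the components by units, it replaces $\psi$ by $e^{s\deg\mu}\psi(\varphi_sw)$. By the implicit function theorem we can choose $s$ so that this equals $1$.

iii) The first claim follows from i) and ii). The ideal $J(h_0+u^i\mu)$ contains $u^i\mu$, by the Euler field, and its initial forms include $J(h_0)$. Hence it contains all terms of degree at least $\deg(u^i\mu)$. Modulo these it agrees with $J(h_0)$.
\end{proof}

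\section{Multigerms with a 1-parameter stable unfolding}

In this section $c=1$, so $n=N+q-2$. We consider the functions
\begin{equation}\label{form}
h=\sum_i\big(a_2^{(i)}+b_1^{(i)}\big)+z_{\kappa+1}^2+\dots+z_q^2+h^\circ .
\end{equation}
The sum runs over any number of factors $W_{m_i}$, of any multiplicities. The function $h^\circ$ is taken from Table 1, and depends on the remaining factors and on $z_1,\dots,z_\kappa$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|c|}\hline
Name & Remaining factors & \multicolumn{1}{c|}{$h^\circ$} & $\A_e$-cod\\ \hline
$A_k,D_k,E_k$ & none & $g(z)$ & $k$\\ \hline
$B_k,C_k,F_4$ & $W_m$, $m\geq1$ & $a_2+g(b_1,z)$ & $k,k,4$\\
 & $W_2$ & $b_1+g(a_2,z)$ & $k,k,4$\\ \hline
$U^m_k$ & $W_m$, $m\geq3$ & $a_3+b_1+a_2^k$ \ ($2k<m$ if $m$ is odd) & $k$\\
$U^m_{(m+1)/2}$ & $W_m$, $m\geq3$ odd & $a_3+b_1$ & $\frac{m+1}2$\\ \hline
$R^m_k$ & $W_m$, $m=2,3$ & $a_3+b_2+a_2^k$ & $k+1$\\ \hline
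$P_3^k$ & $W_3$ & $b_1+a_2^2+a_3^k$ & $k+1$\\
$P_4^\epsilon$ & $W_3$ & $b_1+a_2a_3+\epsilon a_2^3$ & $5-\epsilon$\\ \hline
$UB^\epsilon$ & $W_3\times W_m$, $m\geq1$ & $a_3+b_1+a_2'+(b_1')^2+\epsilon a_2b_1'$ & $4-\epsilon$\\
 & $W_3\times W_2$ & $a_3+b_1+b_1'+(a_2')^2+\epsilon a_2a_2'$ & $4-\epsilon$\\ \hline
$UU^\epsilon$ & $W_3\times W_3$ & $a_3+b_1+a_3'+b_1'+\epsilon a_2a_2'$ & $4-\epsilon$\\ \hline
\end{tabular}
\caption{Primes refer to the second factor and $\epsilon\in\{0,1\}$. In the families $U,R,P_3$ we have $k\geq2$.}
\end{table}

In the first row $g$ is one of Arnold's simple functions, with its squares removed; so $g=0$ and $\kappa=0$ for $A_1$. In the next two rows $g(x,z)$ is one of the simple boundary functions
$$B_k:\ x^k\ \ (k\geq2),\qquad C_k:\ xz+z^k\ \ (k\geq3),\qquad F_4:\ x^2+z^3 .$$
The image of $d\Phi_m$ at $0$ is $\{a_m=b_m=0\}$. So \eqref{form} is admissible unless its whole linear part is $0$, or $b_1$ on one factor $W_1$, or $a_2$ or $b_2$ on one factor $W_2$.

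\begin{teo}\label{opsu}
Let $f:(\C^n,S)\to(\C^{n+1},0)$, $n\geq1$, be an unstable multigerm with a 1-parameter stable unfolding. Then $f$ is simple if and only if it is equivalent to $f_h$ for an admissible function \eqref{form}. In that case $f$ is fully simple.
\end{teo}

We use the following results of Arnold (\cite{Ar1}, \cite{Ar3}). Up to squares, a function $g(z)\in\m^2$ is equivalent to $A_k$, $D_k$ or $E_k$, or else it deforms to one of the families $P_8$, $X_9$, $J_{10}$. A function $g(x,z)\in\m^2$ with boundary $x=0$ is equivalent to $B_k$, $C_k$ or $F_4$, or else it deforms to one of the families $F_{1,0}$, $K_{4,2}$, $L_6$. The six families are weighted homogeneous, have $\tau\geq6$, and the coefficient of their modulus is non-zero in $T(g)$. A versal deformation of a simple function or boundary function contains only finitely many classes, at all points near the origin.

\subsection{Reduction}

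In this subsection and the next, $h$ is any function with $0<\tau(h)<\infty$. It need not be admissible.

\begin{definition}
Fix a factor $W_m$. Let $s$ be the least $j$ such that $a_j$ occurs in the linear part of $h$, with $s=m+1$ if there is none. Let $t$ be the least $j<s$ such that $b_j$ occurs there, with $t=s$ if there is none. The pair $(s,t)$ is the \emph{type} of the branch. Its \emph{residual variables} are $a_2,\dots,a_{s-1},b_1,\dots,b_{t-1}$, and their number $s+t-3$ is its \emph{defect}. We write $d$ for the sum of the defects, and $\kappa$ for the corank of the Hessian of $h$ on $\{0\}\times\C^q$.

A branch of type $(2,1)$ is \emph{regular}. A \emph{boundary branch} is one of type $(2,2)$, or one of type $(3,1)$ with $m=2$. We denote its only residual variable by $x$.
\end{definition}

\begin{lem}\label{prenormal}
The function $h$ is equivalent to
\begin{equation}\label{pre}
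\ell_1+\dots+\ell_r+z_{\kappa+1}^2+\dots+z_q^2+g .
\end{equation}
Here $\ell_i=a_s+b_t$ if the $i$th branch has $t<s$, and $\ell_i=a_s$ if it has $t=s$. The function $g\in\m^2$ depends only on the residual variables and on $z_1,\dots,z_\kappa$, and has no quadratic terms in $z$ alone. Up to terms of arbitrarily high order, the equivalence is a change of coordinates.
\end{lem}
\begin{proof}
The linear forms of type $(s,t)$ on $W_m$ form a connected open subset of the span of $a_s,\dots,a_m,b_t,\dots,b_m$. By \eqref{linear}, for each such form $\ell$ this span is also the span of the linear parts of the $\xi_j\ell,\eta_j\ell,\zeta_j\ell$. So these forms are a single orbit, and we can normalise the linear part.

Now a term of degree $k\geq2$ divisible by a non-residual $a_j$ or $b_j$ is removed by the flow of a field in $\m^{k-1}\D_0$, and only terms of higher degree change. We conclude by finite determinacy and the Morse lemma with parameters.
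\end{proof}

We simplify \eqref{pre} by the following operations.
\begin{enumerate}
\item[(R1)] Delete the squares and the regular factors, with their variables.
\item[(R2)] For a boundary branch, delete $\ell_i$ and replace the factor by the $x$-axis, with the field $x\partial_x$. This makes it a boundary branch of multiplicity 1.
\item[(R3)] For any other branch with $t=1$, delete the term $b_1$ and replace the factor by $\{Q=0\}$, with the fields $\xi_j$.
\end{enumerate}
Let $\bar h$ be the result of some or all of these operations. We define $J(\bar h)$, $J_0(\bar h)$ and $T(\bar h)$ using the fields that remain.

\begin{lem}\label{reduce}
The following hold for \eqref{pre} and for its deformations by functions of the remaining variables.

i) Let $K$ be the ideal of the deleted variables. Near the origin $J(h)=K+J(\bar h)$, so $T(h)=T(\bar h)$. Restriction to $K=0$ maps $J_0(h)$ into $J_0(\bar h)$.

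ii) Suppose that only (R1) and (R2) are used. If two germs of functions $\bar h$, at points near the origin, are equivalent by a map respecting the factor from which each branch comes, then the corresponding germs $h$ are equivalent.
\end{lem}
\begin{proof}
i) We use \eqref{linear} and Nakayama's lemma. For a square or a regular factor, the derivatives of $h$ along its fields generate the ideal of its variables. If $t=1$, the $\eta_jh$ generate the ideal $(b)$; modulo this ideal $\zeta_jh\equiv0$ and $\xi_jh\equiv\xi_j\bar h$. This also covers the boundary branch with $m=2$ and $x=a_2$. For type $(2,2)$, the $\zeta_jh$ and $\xi_jh$ generate $(a_2,\dots,a_m,b_2,\dots,b_m)$. This ideal contains $\eta_jh$ for $j\geq1$, and $\eta_0h=x\,\partial h/\partial x$.

ii) Suppose that $\bar h_2\circ\Psi=\rho\bar h_1$ with $\rho$ a unit. Extend $\Psi$ by multiplying each deleted $z_i$ by $\sqrt\rho$, and by acting on each deleted or replaced factor with an element of its torus, depending on the point. We choose this element to multiply $\ell_i$ by $\rho$ and, for a boundary branch, to multiply $x$ by the unit $(x\circ\Psi)/x$. This is possible because $a_2$ and $b_1$ have independent characters. The extension preserves $V$ and takes $h_2$ to $\rho h_1$.
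\end{proof}

\begin{lem}\label{roots}
Let $m\geq3$ and $h=a_3+b_1+h'$, where $h'$ depends on the factor $W_m$ only through $a_2$. Consider a point in the support of $T(h)$ with $(P,Q)\neq(y^m,0)$. Then $Q=0$, the polynomial $P$ has exactly two distinct roots, and the two corresponding branches are regular. If $h'=0$, the two roots have the same multiplicity.
\end{lem}
\begin{proof}
The $\eta_jh$ generate $(b)$, so $Q=0$. Let $y_1,\dots,y_k$ be the distinct roots of $P$, with multiplicities $\nu_i$; here $k\geq2$. Near the point we can write uniquely
$$P=\prod P_i(y-y_i),\qquad \frac QP=\sum\frac{Q_i(y-y_i)}{P_i(y-y_i)},$$
with $(P_i,Q_i)\in W_{\nu_i}$ and $\sum\nu_iy_i=0$. This identifies $W_m$ locally with the product of the $W_{\nu_i}$ and a space of $k-1$ free variables. In these coordinates $b_1=\sum b_1^{(i)}$ and
$$a_2=\sum\big(a_2^{(i)}-\tfrac12\nu_iy_i^2\big),\qquad a_3=\sum\big(a_3^{(i)}+2y_ia_2^{(i)}-\tfrac13\nu_iy_i^3\big).$$
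Let $\gamma$ be the value of $\partial h'/\partial a_2$ at the point. Since $h$ is critical in the free variables, $y_i^2+\gamma y_i$ does not depend on $i$. So $k=2$ and $y_1+y_2=-\gamma$. The coefficient of $a_2^{(i)}$ in the linear part is $2y_i+\gamma=\pm(y_1-y_2)\neq0$, and both branches are regular. If $\gamma=0$, then $y_1=-y_2$ and so $\nu_1=\nu_2$.
\end{proof}

\subsection{Normal forms}

\begin{prop}\label{recog}
Let $h$ be as in \eqref{pre}, and suppose that one of the following holds.
\begin{enumerate}
\item[1)] All the branches are regular and $g$ is a simple function.
\item[2)] The only non-regular branch is a boundary branch and $g$ is a simple boundary function.
\item[3)] $\kappa=0$ and the non-regular branches are
\begin{itemize}
\item[$U$:] one of type $(3,1)$ with $m\geq3$; or
\item[$R$:] one of type $(3,2)$ with $m=2$ or $3$; or
\item[$P$:] one of type $(4,1)$ with $m=3$, and $a_2^2$ or $a_2a_3$ occurs in $g$; or
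\item[$UB$:] one of type $(3,1)$ with $m=3$ and one boundary branch, and $x^2$ occurs in $g$; or
\item[$UU$:] two of type $(3,1)$ with $m=3$.
\end{itemize}
\end{enumerate}
Then $h$ is equivalent to a function \eqref{form}, and $\tau(h)$ is as in Table 1.
\end{prop}
\begin{proof}
Cases 1) and 2) follow from Lemma \ref{reduce}. In case 3) we apply (R1) and (R2). Give $a_j$ weight $j$ and $x$ weight $3/2$, and give the $b_j$ the weights which make the function $h_0$ below homogeneous. After a rescaling, $h_0$ is the initial part of $h$. Lemma \ref{reduce} and the formulas for $m=2,3$ give the following.
\begin{center}\small
\begin{tabular}{|c|c|c|}\hline
$h_0$ & $T(h_0)$ & Basis of $T_+$\\ \hline
$a_3+b_1$, $m$ even & $\C\{a_2\}$ & $a_2^k$, $k\geq2$\\
$a_3+b_1$, $m$ odd & $\C\{a_2\}/(a_2^{(m+1)/2})$ & $a_2^k$, $4\leq2k<m$\\
$b_2$, $m=2$ & $\C\{a_2,b_1\}/(a_2b_1,b_1^2)$ & $a_2^k$, $k\geq2$\\
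$a_3+b_2$, $m=3$ & $\C\{a_2,b_1\}/(a_2^2-a_2b_1,\,a_2b_1-b_1^2)$ & $a_2^k$, $k\geq2$\\
$b_1+a_2^2$ & $\C\{a_2,a_3\}/(a_2^2,a_2a_3)$ & $a_3^k$, $k\geq2$\\
$b_1+a_2a_3$ & $\C\{a_2,a_3\}/(a_2a_3,\,9a_3^2-2a_2^3)$ & $a_2^3$\\
$a_3+b_1+x^2$ & $\C\{a_2,x\}/(a_2^2,x^2)$ & $a_2x$\\
$a_3+b_1+a_3'+b_1'$ & $\C\{a_2,a_2'\}/(a_2^2,(a_2')^2)$ & $a_2a_2'$\\ \hline
\end{tabular}
\end{center}
The first two rows need an argument. The functions $\xi_0a_3,\dots,\xi_{m-3}a_3$ eliminate $a_3,\dots,a_m$. The remaining relation $\xi_{m-2}a_3$ has weight $m+1$. So it becomes zero if $m$ is even, and a multiple of $a_2^{(m+1)/2}$ if $m$ is odd. This multiple is non-zero, because by Lemma \ref{roots} the support of $T(h_0)$ is then the origin.

The proposition now follows from Lemma \ref{normal} iii).
\end{proof}

We say that $h$ is \emph{listed} if it is equivalent to a function \eqref{form}. An algebra is \emph{curvilinear} if it is a quotient of $\C\{u\}$.

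\begin{coro}\label{curv}
i) If $d\leq1$ and $\kappa=0$, then $h$ is listed.

ii) If $T(h)$ is curvilinear, then $h$ is listed unless $\kappa\geq1$ and some branch has type $(3,1)$ and $m\geq3$.
\end{coro}
\begin{proof}
Part i) is contained in the proposition. For ii), the linear parts of $J(h)$ are spanned by the non-residual $a_j,b_j$, by $z_{\kappa+1},\dots,z_q$, and by the linear parts of the $\partial g/\partial z_i$. The latter involve only residual variables. So $T(h)$ has embedding dimension $d+\kappa-\rho$, where $\rho\leq\min(d,\kappa)$ is their rank. Hence $d,\kappa\leq1$, and $\rho=1$ if $d=\kappa=1$. Apart from the stated exception this leaves $A_k$, $B_k$, $C_k$ and $U$.
\end{proof}

\subsection{Non-simple multigerms}

\begin{prop}\label{nonsimple}
If $h$ is admissible, has the form \eqref{pre} and $f_h$ is simple, then $h$ satisfies one of the conditions of Proposition \ref{recog}.
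\end{prop}
\begin{proof}
By Lemma \ref{reduce} we may apply Lemma \ref{test} to the fully reduced function $\bar h$.

\emph{Step 1.} Give $a_j$ weight $j$, $b_j$ weight $j+1$, and $x,z$ weight 1. Then all the fields vanishing at $0$ have non-negative weight. In the following cases the monomials shown have the same weight, and $\bar h$ has no terms of lower weight. The last column lists the fields of weight 0; their span contains the Euler field.
\begin{center}\small
\begin{tabular}{|c|l|c|c|c|}\hline
 & Non-regular branches & $\kappa$ & Monomials & Fields\\ \hline
a) & $(4,1)$, $m\geq4$ & 0 & $a_4,\ a_2^2$ & $\xi_0$\\
b) & $(4,1)$, $m=3$; no $a_2^2$, no $a_2a_3$ & 0 & $a_2^3,\ a_3^2$ & $\xi_0$\\
c) & $(3,1)$, $m\geq3$ & 1 & $a_3,\ a_2z,\ z^3$ & $\xi_0,\ z\partial_z$\\
d) & $(3,1)$, $m=3$, and boundary; no $x^2$ & 0 & $a_3,\ a_2x,\ x^3$ & $\xi_0,\ x\partial_x$\\
e) & $(3,2)$, $m=2$ & 1 & $b_2,\ a_2z,\ b_1z,\ z^3$ & $\xi_0,\ \eta_0,\ z\partial_z$\\ \hline
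\end{tabular}
\end{center}
In each case there are more monomials than fields. Taking for $L$ the span of the monomials, we see that $f_h$ is not simple.

The same conclusion holds in a further case f): $\kappa=0$ and the only non-regular branch has type $(3,2)$ and $m\geq4$. Here $L$ is spanned by the seven monomials $a_3,b_2,a_4,b_3,a_2^2,a_2b_1,b_1^2$ of weights 3 and 4. Modulo terms of weight at least 5, the ideal $J_0(\bar h)$ is spanned by six elements, namely $\bar h$ and its derivatives along $\xi_0,\eta_0,\xi_1,\eta_1,\zeta_0$.

By adding small linear and quadratic terms to $h$ we can lower $\kappa$, or lower the defect of any branch by one. A branch with $m\geq4$ and defect at least 2 deforms to type $(4,1)$ or $(3,2)$. So by a) and f), \emph{every branch of defect at least 2 has $m\leq3$}.

\emph{Step 2.} Suppose that $\kappa=0$, and let $L$ be the space of quadratic forms in the $d$ residual variables. Let $I$ be the ideal of the other coordinates of the reduced space. Consider the constant linear combinations of the generating fields and of the identity operator. Let $\mathfrak s$ consist of those which send $\bar h$ into $\m^2$, and $\mathfrak s_0\subset\mathfrak s$ of those which send it into $\m I+\m^3$. The linear parts of the images of $\bar h$ are exactly the linear forms in $I$. Hence
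$$\dim\mathfrak s=d+1+e,$$
where $e$ is the number of generators minus the dimension of the reduced space. That is, $e=\sum(m_i-1)$, summed over the factors which have not been reduced. An element of $L\cap J_0(\bar h)$ is congruent modulo $\m I+\m^3$ to the image of $\bar h$ under an element of $\mathfrak s$. So simplicity requires
\begin{equation}\label{count}
d+1+e-\dim\mathfrak s_0\geq d(d+1)/2
\end{equation}
for some nearby member of $\bar h+L$. The elements of $\mathfrak s_0$ exhibited below work for all members.

Let $d=3$. An unreduced branch has defect at least 2. So there is at most one, and it has $m\leq3$. If $e\leq1$, then \eqref{count} fails. If $e=2$, this branch has $m=3$ and type $(3,2)$, $(4,2)$ or $(3,3)$. The formulas for $m=3$ show that $\zeta_1\in\mathfrak s_0$ in the first two cases and $\eta_2\in\mathfrak s_0$ in the third, so \eqref{count} fails again. By deformation we conclude that $d\leq2$, for any $\kappa$.

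Now let there be two branches of defect 1. Then $e=0$, and \eqref{count} fails as soon as $\mathfrak s_0\neq0$. If both are boundary branches, then $x\partial_x+x'\partial_{x'}-2\in\mathfrak s_0$. If one has type $(3,1)$ and $m\geq4$, then $\xi_{m-2}\in\mathfrak s_0$. Indeed $\xi_{m-2}a_3$ has weight $m+1\geq5$ and so lies in $\m I+\m^3$, while $\xi_{m-2}a_2\in I+\m^2$. So only the pairs of branches in $UB$ and $UU$ are possible.

\emph{Step 3.} If $d=0$, or $d=1$ with a boundary branch, then Arnold's results and Lemma \ref{test} show that $g$ is simple. In all the other cases the non-regular branches are those of $U$, $R$, $P$, $UB$ or $UU$. If $\kappa\geq1$, we can deform $h$ to case c) or e). So $\kappa=0$, and b) and d) give the conditions on $g$.
\end{proof}

\subsection{Simplicity of the normal forms}

\begin{prop}\label{simple1}
If $h$ is an admissible function \eqref{form}, then $f_h$ is fully simple.
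\end{prop}
\begin{proof}
Deform $h$ by a monomial basis of $T(h)$ in the residual variables and $z_1,\dots,z_\kappa$. The nearby stable multigerms form finitely many classes. So it is enough to show that the germs of $h_\lambda$ at the points of the support of $T(h_\lambda)$ form finitely many classes.

By Lemma \ref{reduce} we may first apply (R1) and (R2); keeping track of the factor from which each branch comes splits a class into finitely many. This settles the first three rows of Table 1. In the other rows there are now no free variables. We show that all the germs in question are listed. This suffices, because their multiplicities and their numbers $\tau$ are bounded.

At the origin of $W$, either $d\leq1$, or the types are unchanged and the open conditions of Proposition \ref{recog} persist. So consider a point other than the origin.

\emph{The family $U$.} Here $h_\lambda=a_3+b_1+p(a_2)$. By Lemma \ref{roots} all the branches are regular and there is one free variable. The germ is an $A_k$.

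\emph{The families $R$ and $P$.} Away from the origin all the branches have multiplicity at most 2. By Corollary \ref{curv} it is enough to show that $T$ is curvilinear.

For $R$ we have $h_\lambda=a_3+b_2+\lambda b_1+p(a_2)$, and $\eta_0h_\lambda$ gives $b_2=-\lambda b_1$ in $T$. If $m=2$, the fields $\xi_0$ and $\eta_1$ give the relations
$$2a_2p'-\lambda b_1,\qquad b_1(a_2+\lambda^2).$$
If $T$ is not curvilinear, both have zero differential in $(a_2,b_1)$. This forces $\lambda=b_1=a_2=0$, so the point is the origin.

If $m=3$, the fields $\xi_0$ and $\eta_1$ give $3a_3=\lambda b_1-2a_2p'$ and $b_3=(a_2+\lambda^2)b_1$. Then $\zeta_0$ and $\xi_1$ give the relations
$$b_1\big(\tfrac23(a_2-b_1)+\lambda^2-\lambda p'\big),\qquad b_1\big(\tfrac23a_2+\lambda^2+\lambda p'\big)-2a_2\big(\tfrac13a_2+(p')^2\big).$$
If $T$ is not curvilinear, both vanish to second order. The first is a product of two functions with independent differentials, so $b_1=0$. The function $\frac13a_2+(p')^2$ has non-zero derivative near the origin, so the second relation gives $a_2=0$. Again the point is the origin.

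For $P$ we have $h_\lambda=b_1+g(a_2,a_3)$ and $T=\C\{a_2,a_3\}/(g,\xi_0g,\xi_1g)$, taken at a point $(a_2,a_3)\neq0$. This is curvilinear if $dg\neq0$. If $dg=0$, then $d(\xi_jg)$ is the Hessian of $g$ applied to $\xi_j$. For $P_4^\epsilon$ the Hessian is invertible and $\xi_0\neq0$. For $P_3^k$ we have $g=a_2^2+\lambda a_2+p(a_3)$, and the $da_2$ components of $d(\xi_0g)$ and $d(\xi_1g)$ are $4a_2$ and $6a_3$. So $T$ is curvilinear in both cases.

\emph{The families $UB$ and $UU$.} Let $x$ stand for $a_2'$ in the case $UU$. The deformation adds a combination of $1,a_2,x,a_2x$. By Lemma \ref{roots}, a factor $W_3$ which is not at its origin contributes only regular branches. If no factor $W_3$ is at its origin, the germ is therefore a function or a boundary function with $\tau\leq4$, and so is listed.

Otherwise one factor $W_3$ is at its origin, and the other factor is not. Then $d\leq1$ and there is one free variable. For $UB$ it is $x$, and $h_\lambda$ is quadratic in $x$. For $UU$ it is the double root $u\neq0$ of the polynomial $(y-u)^2(y+2u)$ of the other factor. Along this line $h_\lambda=2u^3+\lambda_1u^2+\lambda_0$, whose critical points with $u\neq0$ are non-degenerate. In both cases $\kappa=0$, and Corollary \ref{curv} applies.
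\end{proof}

Propositions \ref{recog}, \ref{nonsimple} and \ref{simple1} prove Theorem \ref{opsu}.

\section{Multigerms with no 1-parameter stable unfolding}

In this section $c\geq2$ and $n\geq3$.

\begin{teo}\label{noopsu}
A multigerm $f:(\C^n,S)\to(\C^{n+1},0)$, $n\geq3$, with no 1-parameter stable unfolding is simple if and only if it is equivalent to $f_h$ for a map $h$ in Table 2. In that case $f$ is fully simple.
\end{teo}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|c|}\hline
$n$ & $W$ & \multicolumn{1}{c|}{$h$} & $\A_e$-cod\\ \hline
3 & $W_3\times\C$ & $(a_2+z^k,\ b_1+z^2+a_3^j)$, \ $j\geq1$, $k\geq2$ & $j+k$\\ \hline
3 & $W_3\times W_1$ & $(a_2+x^k,\ b_1+x+a_3^j)$, \ $j,k\geq1$ & $j+k$\\
 & & $(a_2+x^k,\ b_1+a_3+x^2)$, \ $k\geq1$ & $k+2$\\
 & & $(a_2+x,\ b_1+a_3)$ & $4$\\ \hline
4 & $W_4$ & $(a_2,\ b_1+a_3+\epsilon a_4)$ & $3-\epsilon$\\
 & & $(a_2,\ b_1+a_4+\epsilon a_3^2)$ & $4-\epsilon$\\ \hline
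\end{tabular}
\caption{Here $x$ is the coordinate on $W_1$ and $\epsilon\in\{0,1\}$.}
\end{table}

\subsection{Reduction}

\begin{prop}\label{three}
If $f_h$ is simple, then $c=2$ and $W$ is $W_3\times\C$, $W_3\times W_1$ or $W_4$. Moreover the coefficients of $a_2$ and $b_1$ in $h$, for the first factor, form an invertible $2\times2$ matrix.
\end{prop}
\begin{proof}
Let $m_0=\sum m_i$, so that $N=2m_0-r$. Let $L$ consist of the maps whose components are a linear form in the $a_j,b_j$ plus a quadratic form in $z$. The component in $L$ of an element of $J_0(h')$, for $h'\in h+L$, depends only on the constant coefficients of the $3m_0-2r$ fields $\xi_j,\eta_j,\zeta_j$, on those of the $z_i\partial_{z_j}$, and on a constant $c\times c$ matrix. By Lemma \ref{test},
\begin{equation}\label{ineq}
cN+\tfrac c2q(q+1)\leq 3m_0-2r+q^2+c^2 .
\end{equation}
Put $e=N-c\geq0$. Then $e+q=n+1\geq4$ and $3m_0-2r<\frac32(c+e)$, so \eqref{ineq} gives $(c-\frac32)e+\frac c2q<\frac32c$. If $c\geq3$, the left side is at least $\frac c2(e+q)\geq2c$, which is impossible.

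So $c=2$, and \eqref{ineq} reads $m_0+q\leq4$. Together with $2m_0-r-2+q\geq4$, this leaves the three spaces of the statement and $W_2\times W_2$.

By \eqref{linear}, the only generators which change the coefficients of $a_2$ and $b_1$ are $\xi_0$ and $\eta_0$, and they rescale them. On $W_2\times W_2$ the coefficients of $a_2,b_1,a_2',b_1'$ give four points of $\mathbb P^1$. Their cross-ratio is constant along the directions in $J_0$, so $f_h$ is not simple.

Finally suppose that the matrix is singular. We may assume that $a_2$ and $b_1$ do not occur in the linear part of $h_2$. Let $L$ be spanned by $(a_2,0),(b_1,0),(0,a_3),(0,b_2)$. Take $h'\in h+L$ whose four corresponding coefficients $\alpha_2,\beta_1,\alpha_3,\beta_2$ are non-zero. If $\delta h'+Mh'\in L$ with $\delta\in\D_0$, then $M_{21}(0)=0$. The four coefficients are then affected only by $\xi_0$, $\eta_0$ and the diagonal of $M(0)$. These preserve $\alpha_2\beta_2/(\beta_1\alpha_3)$, so $L\not\subset J_0(h')$.
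\end{proof}

From now on $W$ is one of these three spaces, and $m$ is the multiplicity of its first factor. When $m=3$ we write $v$ for $z$ or $x$. Let $Y=\{Q=0\}$, with coordinates $(a_2,a_3,v)$ or $(a_2,a_3,a_4)$. Let $\D_Y$ be generated by the $\xi_j$ and, when $m=3$, by $\partial_z$ or $x\partial_x$. We consider maps
\begin{equation}\label{flag}
h=(\phi,\ b_1+g),\qquad \phi=a_2+\phi_0(v),
\end{equation}
where $\phi_0$ is constant if $m=4$, and $g$ is a function of $(a_3,v)$ or of $(a_3,a_4)$. These are coordinates on the surface $\Sigma=\{\phi=0\}\subset Y$. Let $\D_\Sigma$ consist of the restrictions of the fields in $\D_Y$ which are tangent to $\Sigma$, and put
$$T_\Sigma(g)=\OO_\Sigma/\big((g)+\D_\Sigma\, g\big).$$

\begin{lem}\label{exact}
For a map \eqref{flag}, at the origin and at nearby points, there is an exact sequence
$$0\longrightarrow T_\Sigma(g)\longrightarrow T(h)\longrightarrow\OO_Y/\big((\phi)+\D_Y\phi\big)\longrightarrow0,$$
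whose first map is $\dot g\mapsto(0,\dot g)$. The last term is supported on $P=y^m$, and is a quotient of $\C\{v\}$ if $m=3$ and of $\C$ if $m=4$. At a point in the support of $T(h)$ we have $Q=0$ if and only if $g=0$.
\end{lem}
\begin{proof}
The $\eta_jh$ generate $0\oplus(b)$, so $J(h)$ contains $0\oplus(b,\phi,g)$. Modulo this we have $\zeta_jh\equiv(\zeta_ja_2,0)$. The equations $\zeta_ja_2=0$ and $b_1+g=0$ form a triangular linear system in $b$. Its solution is $b_j=\beta_j$, with $\beta_j\in g\OO_Y$ and $\beta_1=-g$. Hence the $b_j-\beta_j$ annihilate $T(h)$, and
$$T(h)=\big(\OO_\Sigma\oplus\OO_\Sigma/(g)\big)\big/\{(\delta\phi,\delta g):\delta\in\D_Y\}.$$
Projection to the first summand gives the sequence. Finally, the $\xi_ja_2$ generate the ideal $(a_2,\dots,a_m)$.
\end{proof}

Let $h$ be as in Proposition \ref{three}. After a linear change in $\C^2$, its initial part is $h_0=(a_2,b_1)$ for the weights $j$, $j+1$, $3$ of $a_j$, $b_j$, $v$. By Lemma \ref{exact} and Lemma \ref{normal} i), it is equivalent to a map \eqref{flag}.

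If $m=3$, then $\phi_0\neq0$ because $\tau(h)<\infty$. So we may take $\phi=a_2+v^k$. If $v=z$, then $k\geq2$ and $z$ does not occur linearly in $g$. On $\Sigma$ we have $\xi_0\phi=-2v^k$ and $\xi_1\phi=3a_3$, and the third generator gives $kz^{k-1}$ or $kx^k$. If $m=4$, the three generators give $0$, $3a_3$ and $4a_4$. Taking the relations among these functions, we find that $\D_\Sigma$ is generated by two fields. One is the Euler field, for which $a_j$ has weight $j$ and $v$ has weight $2/k$. The other is
$$\vartheta=\begin{cases}
9a_3\partial_z+2kz^{3k-1}\partial_{a_3}& \text{for } W_3\times\C,\\
9a_3x\partial_x+2kx^{3k}\partial_{a_3}& \text{for } W_3\times W_1,\\
64a_4^2\partial_{a_3}+9a_3^3\partial_{a_4}& \text{for } W_4,
\end{cases}$$
which has positive weight.

\subsection{Normal forms and their simplicity}

\begin{prop}\label{recog2}
Let $h$ be as above, with $\tau(h)<\infty$. Suppose that
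\begin{itemize}
\item for $W_3\times\C$: $z^2$ occurs in $g$;
\item for $W_3\times W_1$: $x$ occurs in $g$; or $a_3$ and $x^2$ occur; or $a_3$ occurs and $k=1$;
\item for $W_4$: $a_3$ or $a_4$ occurs in $g$.
\end{itemize}
Then $h$ is equivalent to a map in Table 2. Otherwise $f_h$ is not simple.
\end{prop}
\begin{proof}
Let $g_0$ be the initial part of $g$, and choose the weights of the $b_j$ so that $h_0=(\phi,b_1+g_0)$ is homogeneous. The last term in Lemma \ref{exact} has negative degree, so $T_+$ comes from $T_\Sigma(g_0)$. After a rescaling we have the following cases.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$W$ & $g_0$ & $(g_0)+\D_\Sigma\, g_0$ & Basis of $T_+$\\ \hline
$W_3\times\C$ & $z^2$ & $(z^2,a_3z)$ & $a_3^j$, $j\geq1$\\
$W_3\times W_1$ & $x$ & $(x)$ & $a_3^j$, $j\geq1$\\
$W_3\times W_1$, $k=1$ & $a_3$ & $(a_3,x^3)$ & $x^2$\\
$W_4$ & $a_3$ & $(a_3,a_4^2)$ & $a_4$\\
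$W_4$ & $a_4$ & $(a_4,a_3^3)$ & $a_3^2$\\ \hline
\end{tabular}
\end{center}
Lemma \ref{normal} iii) gives the normal forms. There remains the case $k\geq2$ and $g=\psi_1a_3+\psi_2x^2$, with $\psi_1,\psi_2$ units. Multiplying $Q$ by $\psi_2$ and dividing $h_2$ by it, we may assume $\psi_2=1$. Then Lemma \ref{normal} ii) applies with $\mu=(0,a_3)$. The codimensions are read off from Lemma \ref{exact}, whose last term has dimension $k-1$, $k$ and $1$ for the three spaces.

If the conditions fail, there are two possibilities. In each we apply Lemma \ref{test} to a space of deformations $(0,\dot g)$, using Lemma \ref{exact}.

The first is that $W\neq W_3\times\C$ and $g\in\m^2$. Then $\vartheta$ has no linear part. So the quadratic parts of $(g)+\D_\Sigma\, g$ span at most two of the three dimensions.

The second is that $m=3$, $k\geq2$ and $g\in(a_3,v^3)$. We deform to $k=2$. Then $a_3$ and $v^3$ both have weight 3, and $(g)+\D_\Sigma\, g$ contains at most one dimension of initial forms of that weight.
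\end{proof}

\begin{prop}
For $h$ in Table 2, the multigerm $f_h$ is fully simple.
\end{prop}
\begin{proof}
By Lemma \ref{exact} there is a versal deformation whose members have the form \eqref{flag}; we keep the letters $\phi$ and $g$ for them. For the first row of the table we can take $g=z^2+\lambda z+p(a_3)$. For the other rows $g$ is a submersion on $\Sigma$. We show that, at each point in the support of $T$, the germ is listed or is in Table 2. As before this is enough.

\emph{Case 1: $g\neq0$ or $P\neq y^m$ at the point.} One end of the exact sequence vanishes. So $T$ is cyclic, and the multigerm has a 1-parameter stable unfolding. We claim that $T$ is curvilinear. This is clear unless $g=0$ and $dg=0$, which can happen only for the first row. There $\D_\Sigma$ contains
$$2a_2\partial_z-\phi_0'\xi_0\qquad\text{and}\qquad 3a_3\partial_z-\phi_0'\xi_1 .$$
Since $(a_2,a_3)\neq0$, one of these fields $\delta$ has $\delta z\neq0$. The $dz$ component of $d(\delta g)$ is $2\,\delta z$, and the claim follows.

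Now Corollary \ref{curv} applies. Its exception needs a branch of multiplicity at least 3 and a free variable, and so is impossible for $n=3$. For $n=4$ it needs the total multiplicity to be 3. Then $Q\neq0$, so $g\neq0$ and $\tau=1$, which forces $d=0$. Hence the germ is listed.

\emph{Case 2: $g=0$ and $P=y^m$.} Then $Q=0$. If $m=4$, or if $v=x$ vanishes at the point, we are at the origin of $W$, and the conditions of Proposition \ref{recog2} are open. Otherwise we have a monogerm of multiplicity 3, and $v$ is a free variable. There are three possibilities.
\begin{itemize}
\item $\phi_v=g_v=0$. Then the table shows that $g_{vv}\neq0$, and Proposition \ref{recog2} applies.
\item $g_v\neq0$. Solving $h_2=0$ for $v$ leaves a function on $W_3$ with $s=2$, which is listed.
\item $g_v=0$ and $\phi_v\neq0$. Solving $h_1=0$ for $v$ leaves a function $b_1+\tilde g(a_2,a_3)$ on $W_3$. The table shows that $g_{a_3}\neq0$ or $g_{vv}\neq0$. So $a_3$ or $a_2^2$ occurs in $\tilde g$, and this function is listed too.\qedhere
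\end{itemize}
\end{proof}

This completes the proof of Theorem \ref{noopsu}.

\section{Simple multigerms from $\C^n$ to $\C^{n+1}$}

\subsection{The classification and some consequences}

\begin{teo}\label{main}
Let $f:(\C^n,S)\to(\C^{n+1},0)$ be an unstable multigerm of corank at most 1, with $n\geq3$. The following are equivalent.
\begin{enumerate}
\item[i)] $f$ is simple.
\item[ii)] $f$ is fully simple.
\item[iii)] $f$ is $\A$-equivalent to $f_h$, where $h$ is an admissible function \eqref{form} given by Table 1, or a map in Table 2.
\end{enumerate}
The normal form is unique up to the order of the branches. In particular, for $n\geq5$ every simple multigerm of corank at most 1 has a 1-parameter stable unfolding.
\end{teo}
\begin{proof}
By Theorems \ref{opsu} and \ref{noopsu}, only uniqueness remains. Suppose that $f_h$ and $f_{h'}$ are equivalent. Then they have the same $c$ and the same $W$, and $h,h'$ give two stable unfoldings $F_0,F_1$ of one multigerm, with parameters $\lambda\in\C^c$. The unfolding $F_u=(1-u)F_0+uF_1$ is stable for all but finitely many $u\in\C$, and $\partial_uF_u\in\langle\lambda\rangle\theta(F_u)$. So along a suitable path the family is trivialised by fields which vanish on $\lambda=0$. Hence $h\sim h'$.

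An automorphism of $(W,V)$ permutes the branches. It respects their analytic strata, the loci $\{Q=0\}$, where the fibre of a branch has full length, and the discriminants $\Delta$ of $P$ in these loci.

For $c=1$, the common kernel of the linear parts of $J_0(h)$ is spanned by the residual and free directions. So the types are invariants, and so are $\kappa$ and the algebra $T(h)$. These separate all the entries, except possibly $P_3^k$ with $k\geq3$ from $P_4^\epsilon$. Those differ in the rank of the Hessian of $h$ on the space with coordinates $a_2,a_3,z$.

For $c=2$ consider the curve $\Gamma=H\cap\{Q=0\}$. In the first row of Table 2 it determines $j$. In the second row its intersection number with $x=0$ is $j$, and in the third and fourth rows it is 1. Its intersection number with $\Delta$ is $2$ in the second row with $j=1$. In the third to sixth rows this number is $\min(3k,4)$, $3$, $3$ and $4$. Together with the codimension, these invariants separate all the entries.
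\end{proof}

We obtain the sharp form of Nishimura's bound (\cite{Ni}) in these dimensions.

\begin{coro}
Let $n\geq3$. There is a simple multigerm from $\C^n$ to $\C^{n+1}$, of corank at most 1, whose branches have multiplicities $m_1\geq\dots\geq m_r$ if and only if
$$\sum(2m_i-1)\leq n+2,$$
or $n=3$ and the multiplicities are $(3,1)$, or $n=4$ and the multiplicity is $(4)$.
\end{coro}
\begin{proof}
The stable multigerms realise exactly the cases $N\leq n+1$. In Table 1 we have $N=n+2-q$, and the entry $A_1$ realises every case with $N=n+2$. The other two cases come from Table 2.
\end{proof}

If $F(w,\lambda)=(f_\lambda(w),\lambda)$ is a 1-parameter stable unfolding of $f$, its augmentation by a function $\gamma$ is $A_{F,\gamma}(f)(w,z)=(f_{\gamma(z)}(w),z)$. Cases i) and ii) below were obtained for monogerms in \cite{BO}. There, Mond's germ $F_4$ is singled out as the one simple augmentation in the known lists which is not of either kind.

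\begin{coro}
Let $f:(\C^n,S)\to(\C^{n+1},0)$ be an unstable $\A$-finite multigerm of corank at most 1 with a 1-parameter stable unfolding $F$. Let $\gamma\in\m^2$ have an isolated singularity. Then $A_{F,\gamma}(f)$ is simple if and only if one of the following holds:
\begin{enumerate}
\item[i)] $f$ has $\A_e$-codimension 1 and $\gamma$ is simple;
\item[ii)] $\gamma$ is a Morse function and $f$ is simple;
\item[iii)] the classes of $f$ and $\gamma$ are $(A_2,A_k)$ or $(A_k,A_2)$ with $k=2,3,4$, or $(B_2,A_2)$.
\end{enumerate}
In case iii) the augmentation is of class $D_4$, $E_6$, $E_8$ or $F_4$.
\end{coro}
\begin{proof}
If $F$ corresponds to the function $h$, the augmentation is $f_{h-\gamma}$. In the form \eqref{pre} the types are unchanged, and $g$ becomes $g-\gamma'$, where $\gamma'$ is $\gamma$ with its squares removed. If $\gamma$ is Morse, the conditions of Proposition \ref{recog} are therefore unchanged.

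Otherwise $\kappa\geq1$, and simplicity means that $g-\gamma'$ is a simple function or boundary function. If $g$ has no variables, this is i). If it has some, a simple function of this shape is a sum of two functions of one variable, of orders $\{3,3\}$, $\{3,4\}$ or $\{3,5\}$. The only simple boundary function of this shape is $x^2+z^3$.
\end{proof}

\begin{rem}
The tables contain simple bigerms formed by an immersion and an unstable branch which neither has codimension 1 nor is an augmentation of a codimension 1 germ. Examples are $(a_2+x,b_1+a_3+x^2)$ for $n=3$, and $UB^\epsilon$ on $W_3\times W_1$ for $n=4$. These are not among the simple multigerms given by the criteria of \cite[Section 4]{ORW2}, which we have not used. The classes $UU^\epsilon$ first occur for $n=8$.
\end{rem}

\subsection{Low dimensions}

For $n=3$ we take $N+q=5$ in \eqref{form} and discard the functions which are not admissible. This gives the following list of all unstable simple multigerms of corank at most 1 from $\C^3$ to $\C^4$.

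\begin{center}\small
\begin{tabular}{|c|l|}\hline
Multiplicities & Classes\\ \hline
$(2)$ & $A_k,D_k,E_k$; \ $B_k,C_k,F_4$ with $x=a_2$\\
$(3)$ & $A_1$; \ $B_k$; \ $U^3_2$; \ $R^3_k$; \ $P_3^k$; \ $P_4^\epsilon$; \ the first row of Table 2\\ \hline
$(1,1)$ & $A_k,D_k,E_k$\\
$(2,1)$ & $A_k$; \ $B_k,C_k,F_4$ in three ways; \ $R^2_k$\\
$(3,1)$ & the second, third and fourth rows of Table 2\\ \hline
$(1,1,1)$ & $A_k,D_k,E_k$; \ $B_k,C_k,F_4$\\
$(2,1,1)$ & $A_1$; \ $B_k$ in three ways; \ $R^2_k$\\ \hline
$(1,1,1,1)$ & $A_k$; \ $B_k,C_k,F_4$\\ \hline
$(1,1,1,1,1)$ & $A_1$; \ $B_k$\\ \hline
\end{tabular}
\end{center}

The three ways are those in which $x$ is the coordinate of an immersed branch, or the coordinate $a_2$ or $b_1$ of the branch of multiplicity 2. The first two rows are the case treated by Houston and Kirk in \cite{HK}, from whom we have borrowed the letters $P$ and $R$, though not all the indices.

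\begin{ex}
For $n=4$ the simple monogerms of multiplicity 4 are
$$(u,v,w,y)\longmapsto\big(u,\ v,\ w,\ y^4+uy,\ \psi(y)+vy+wy^2\big),$$
where $\psi$ is $y^6+y^7$, $y^6$, $y^7+y^9$ or $y^7$. Their codimensions are $2,3,3,4$. Indeed, modulo $y^4+a_3y+a_4$ the coefficients of $y^3$ in $y^6$, $y^7$ and $y^9$ are $-a_3$, $-a_4$ and $a_3^2$, so these are the last two rows of Table 2. The dimension $n=4$ is also the exceptional one in \cite{RRW}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ar1} {\sc V. I. Arnold} {\it Normal forms for functions near degenerate critical points, the Weyl groups $A_k,D_k,E_k$ and Lagrangian singularities}. Funct. Anal. Appl. 6 (1972), 254--272.

\bibitem{Ar2} {\sc V. I. Arnold} {\it Wave front evolution and equivariant Morse lemma}. Comm. Pure Appl. Math. 29 (1976), 557--582.

\bibitem{Ar3} {\sc V. I. Arnold} {\it Critical points of functions on a manifold with boundary, the simple Lie groups $B_k,C_k,F_4$ and singularities of evolutes}. Russian Math. Surveys 33 (1978), no. 5, 99--116.

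\bibitem{BO} {\sc I. Breva Ribes and R. Oset Sinha} {\it Simplicity of augmentations of codimension 1 germs and by Morse functions}. arXiv:2203.09223.

\bibitem{BG} {\sc J. W. Bruce and T. Gaffney} {\it Simple singularities of mappings $\C,0\to\C^2,0$}. J. London Math. Soc. (2) 26 (1982), 465--474.

\bibitem{BKP} {\sc J. W. Bruce, N. P. Kirk and A. A. du Plessis} {\it Complete transversals and the classification of singularities}. Nonlinearity 10 (1997), 253--275.

\bibitem{BW} {\sc J. W. Bruce and J. M. West} {\it Functions on a crosscap}. Math. Proc. Cambridge Philos. Soc. 123 (1998), 19--39.

\bibitem{CMW} {\sc T. Cooper, D. Mond and R. Wik Atique} {\it Vanishing topology of codimension 1 multi-germs over $\mathbb R$ and $\C$}. Compositio Math. 131 (2002), 121--160.

\bibitem{Da1} {\sc J. Damon} {\it The unfolding and determinacy theorems for subgroups of $\A$ and $\mathcal K$}. Mem. Amer. Math. Soc. 50 (1984), no. 306.

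\bibitem{Da2} {\sc J. Damon} {\it $\A$-equivalence and the equivalence of sections of images and discriminants}. Lecture Notes in Math. 1462, Springer (1991), 93--121.

\bibitem{Go} {\sc V. V. Goryunov} {\it Singularities of projections of complete intersections}. J. Soviet Math. 27 (1984), 2785--2811.

\bibitem{HoK} {\sc C. A. Hobbs and N. P. Kirk} {\it On the classification and bifurcation of multigerms of maps from surfaces to 3-space}. Math. Scand. 89 (2001), 57--96.

\bibitem{HK} {\sc K. Houston and N. Kirk} {\it On the classification and geometry of corank 1 map-germs from three-space to four-space}. London Math. Soc. Lecture Note Ser. 263, Cambridge Univ. Press (1999), 325--351.

\bibitem{HL} {\sc K. Houston and D. Littlestone} {\it Vector fields liftable over corank 1 stable maps}. arXiv:0905.0556.

\bibitem{HW} {\sc K. Houston and R. Wik Atique} {\it $\A$-classification of map-germs via ${}_V\mathcal K$-equivalence}. arXiv:1302.1104.

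\bibitem{KS} {\sc P. A. Kolgushkin and R. R. Sadykov} {\it Simple singularities of multigerms of curves}. Rev. Mat. Complut. 14 (2001), 311--344.

\bibitem{Ma} {\sc J. N. Mather} {\it Stability of $C^\infty$ mappings IV: Classification of stable germs by $\mathbb R$-algebras}. Publ. Math. IH\'ES 37 (1969), 223--248.

\bibitem{Mond} {\sc D. Mond} {\it On the classification of germs of maps from $\mathbb R^2$ to $\mathbb R^3$}. Proc. London Math. Soc. (3) 50 (1985), 333--369.

\bibitem{MN} {\sc D. Mond and J. J. Nu\~no-Ballesteros} {\it Singularities of mappings}. Grundlehren Math. Wiss. 357, Springer (2020).

\bibitem{Ni} {\sc T. Nishimura} {\it $\A$-simple multigerms and $\mathcal L$-simple multigerms}. Yokohama Math. J. 55 (2010), 93--104.

\bibitem{ORW1} {\sc R. Oset Sinha, M. A. S. Ruas and R. Wik Atique} {\it Classifying codimension two multigerms}. Math. Z. 278 (2014), 547--573.

\bibitem{ORW2} {\sc R. Oset Sinha, M. A. S. Ruas and R. Wik Atique} {\it On the simplicity of multigerms}. arXiv:1509.02688.

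\bibitem{RRW} {\sc J. H. Rieger, M. A. S. Ruas and R. Wik Atique} {\it M-deformations of $\A$-simple germs from $\mathbb R^n$ to $\mathbb R^{n+1}$}. Math. Proc. Cambridge Philos. Soc. 144 (2008), 181--195.

\bibitem{WA} {\sc R. Wik Atique} {\it On the classification of multi-germs of maps from $\C^2$ to $\C^3$ under $\A$-equivalence}. In: Real and Complex Singularities, Chapman \& Hall/CRC (2000), 119--133.

\bibitem{Zh} {\sc M. Zhitomirskii} {\it Fully simple singularities of plane and space curves}. Proc. London Math. Soc. (3) 96 (2008), 792--812.

\end{thebibliography}
\end{document}
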